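\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Eyring--Kramers formula]{A short proof of the
Eyring--Kramers formula for the Poincar\'e and logarithmic Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

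\begin{abstract}
Let $\mu\propto e^{-H/\eps}$ be the Gibbs measure of a Morse function on
$\R^n$. Menz and Schlichting bounded its Poincar\'e and logarithmic Sobolev
constants, as $\eps\to0$, by formulas of Eyring--Kramers type. We give a short
proof under their hypotheses. Space is cut into just two pieces: a small fixed
ball around one local minimum, and its complement. On each piece a crude
estimate is enough, and it follows from standard inequalities for Lebesgue
measure. The prefactor comes from one use of the Cauchy--Schwarz inequality in a
box around the saddle. We also prove matching lower bounds in every dimension,
reduce the relative error to $O(\sqrt\eps)$, and correct the prefactor in one
degenerate case.
\end{abstract}

\maketitle

\section{Introduction}

Given a Hamiltonian $H:\R^n\to\R$ and a temperature $\eps>0$, the diffusion with
generator $L=\eps\Delta-\nabla H\cdot\nabla$ is reversible for the Gibbs measure
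\[
 \mu(dx)=Z_\mu^{-1}e^{-H(x)/\eps}\,dx,\qquad Z_\mu=\int e^{-H/\eps}\,dx .
\]
When $H$ has several wells and $\eps$ is small, relaxation to $\mu$ is limited
by rare crossings of an energy barrier. The formula of Eyring \cite{Eyr} and
Kramers \cite{Kra} predicts the time this takes, including the factor in front
of the exponential.

The exponential order of the spectral gap was found by Holley, Kusuoka and
Stroock \cite{HKS}. The prefactor was obtained by Bovier, Eckhoff, Gayrard and
Klein \cite{BEGK,BGK} through potential theory, and by Helffer, Klein and Nier
\cite{HKN} through the Witten Laplacian. More recent spectral proofs
\cite{BLM,BD} first separate the small eigenvalues from the rest of the spectrum
and then compute them with Gaussian quasimodes.

Menz and Schlichting \cite{MS} gave a proof that covers the logarithmic Sobolev
inequality (LSI) as well as the Poincar\'e inequality (PI); see \cite{SS} for
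Markov chains. They partition $\R^n$ into the basins of attraction of an
$\eps$-dependent perturbation of $H$. On each basin they prove a PI and an LSI
with optimal scaling, by Lyapunov functions and the HWI inequality. They then
compare the means over two basins by transporting Gaussians, with varying
covariance, through a curved tube.

We reprove their main result, the Eyring--Kramers formulas
\cite[Corollaries 2.15, 2.17 and 2.18]{MS}. The simplification comes from asking
much less of the local estimates. If $E$ is the relevant barrier, the answer is
of order $e^{E/\eps}$ up to powers of $\eps$. Hence a local estimate may lose a
factor $e^{(E-\eta)/\eps}$ for any $\eta>0$, and it may use the Dirichlet
integral over all of $\R^n$. With this much room, one small ball and its
complement can serve as the partition, and the local estimates follow by
compactness. No flow, Lyapunov function, transport map, capacity or spectral
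theory is used. The optimally scaled inequalities on basins
\cite[Theorems 2.9 and 2.10]{MS} are bypassed, and we do not reprove them.

Several ideas are borrowed. The splitting of the entropy and the use of the
two-point LSI follow \cite{CM,MS}. Bounding a Poincar\'e constant by barrier
heights goes back to \cite{HKS}, and Wang and Zhu \cite{WZ} use the unweighted
Poincar\'e inequality below the barrier to control capacitary potentials.
Integration along parallel lines through the saddle is the device behind the
capacity lower bound of \cite{BEGK}; see also \cite{AJV}. The defective LSI is
obtained as in Rosen \cite{Ros} and Carmona \cite{Car}. The test function for
the lower bounds has the error-function profile used in \cite{BEGK,BLM}.

Sections~\ref{s:def} and~\ref{s:setting} fix notation and hypotheses.
Section~\ref{s:main} states two estimates and deduces the formulas from them.
The estimates are proved in Sections~\ref{s:local} and~\ref{s:md}.
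Sections~\ref{s:opt} and~\ref{s:test} give the matching lower bounds and are not
needed for the inequalities of \cite{MS}.

\subsection{Poincar\'e and logarithmic Sobolev inequalities}\label{s:def}

For a probability measure $\nu$, let $\var_\nu(f)$ be the variance and
$\Ent_\nu(f^2)=\int f^2\log\bigl(f^2/\int f^2d\nu\bigr)\,d\nu$. We write
$D(f)=\int|\nabla f|^2\,d\mu$.

\begin{definition}
The constants $\varrho$ and $\alpha$ are the largest numbers such that
\[
 \var_\mu(f)\le\frac1\varrho\,D(f),\qquad
 \Ent_\mu(f^2)\le\frac2\alpha\,D(f)\qquad\text{for all }f\in H^1(\mu).
\]
\end{definition}

This is the normalization of \cite{MS}. Linearizing the LSI around constants
gives $\alpha\le\varrho$. The space $C_c^\infty(\R^n)$ is dense in $H^1(\mu)$,
by truncation and mollification. By Fatou's lemma, it is therefore enough to
prove such inequalities for $f\in C_c^\infty(\R^n)$.

We quote three classical facts about entropy. The first is the Euclidean form of
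Gross's inequality \cite[Theorem 8.14]{LL}, with a negative constant dropped on
the right:
\begin{equation}\label{e:gross}
 \int u^2\log u^2\,dx\le\int|\nabla u|^2\,dx
 \qquad\text{for }u\in H^1(\R^n)\text{ with }\int u^2\,dx=1 .
\end{equation}
The second is Rothaus's lemma \cite{Rot}, \cite[Lemma 5.1.4]{BGL}. For a
probability measure $\nu$, a bounded function $g$ and $a\in\R$,
\begin{equation}\label{e:rothaus}
 \Ent_\nu\bigl((g+a)^2\bigr)\le\Ent_\nu(g^2)+2\int g^2\,d\nu .
\end{equation}
The third is the two-point LSI \cite[Theorem A.2]{DS}. If
$\nu=p\delta_1+q\delta_2$ with $p,q>0$ and $p+q=1$, then
\begin{equation}\label{e:two}
 \Ent_\nu(F^2)\le\frac{pq}{\Lambda(p,q)}(F_1-F_2)^2,
 \qquad\Lambda(p,q)=\frac{p-q}{\log p-\log q},\quad\Lambda(p,p)=p .
\end{equation}

\subsection{Setting and assumptions}\label{s:setting}

Throughout, $H\in C^3(\R^n)$ is nonnegative, its critical points are
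nondegenerate, and $\eps$ is small. The positive constants $c,C,\eta$ may change
from line to line. They depend neither on $\eps$ nor on the test function. The
symbols $\approx$ and $\lesssim$ mean $=$ and $\le$ up to a factor
$1+O(\sqrt\eps)$. The growth conditions are
\cite[Assumptions 1.4 and 1.5]{MS}.

\begin{assumption}[PI]\label{a:PI}
$\displaystyle\liminf_{|x|\to\infty}|\nabla H|>0$ and
$\displaystyle\liminf_{|x|\to\infty}\bigl(|\nabla H|^2-\Delta H\bigr)>-\infty$.
\end{assumption}

\begin{assumption}[LSI]\label{a:LSI}
$\displaystyle\liminf_{|x|\to\infty}|x|^{-2}\bigl(|\nabla H|^2-\Delta H\bigr)>0$,
and $\nabla^2H\ge-K_H$ on $\R^n$ for some $K_H\ge0$.
\end{assumption}

\begin{lemma}[Growth]\label{l:growth}
Assumption~\ref{a:PI} implies $H(x)\ge c|x|-C$. Assumption~\ref{a:LSI} implies
Assumption~\ref{a:PI} and $H\le C(1+|\nabla H|^2)$.
\end{lemma}

\begin{proof}
Let $|\nabla H|>c$ outside $B(0,R)$. Given $x$, let $y$ minimize
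$H(y)+c|y-x|$. Then $|\nabla H(y)|\le c$, so $|y|\le R$ and
$H(x)\ge H(y)+c|y-x|\ge c(|x|-R)$.

Under Assumption~\ref{a:LSI} we have $\Delta H\ge-nK_H$, and so
$|x|^2\le C(1+|\nabla H(x)|^2)$. This gives Assumption~\ref{a:PI}. It also gives
the last claim, since Taylor's formula at $x$ shows that
$H(x)\le H(0)+\nabla H(x)\cdot x+\frac12K_H|x|^2$.
\end{proof}

Assumption~\ref{a:PI} is in force from now on. Thus $H$ has compact sublevel
sets and finitely many local minima $m_1,\dots,m_M$. Let $M\ge2$. The saddle
height $\hH(x,y)$ is the infimum of $\max_\gamma H$ over all paths $\gamma$ from
$x$ to $y$. For $b>H(m_i)$, the set
\[
 U_i(b)=\{x:\hH(x,m_i)<b\}
\]
is the component of the open set $\{H<b\}$ that contains $m_i$. Put
\[
 h=\hH(m_1,m_2),\qquad E=h-H(m_2)>0,\qquad W_i=U_i(h)\quad(i=1,2).
\]
The sets $W_1$ and $W_2$ are disjoint. We need only the following part of
\cite[Assumption 1.7]{MS}.

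\begin{assumption}[Nondegeneracy]\label{a:nd}\leavevmode
\begin{itemize}
\item[(i)] The height $h$ is attained at a unique critical point $s$, of index
one. That is, some path from $m_1$ to $m_2$ lies in $\{H<h\}\cup\{s\}$, where
$H(s)=h$, and every path from $m_1$ to $m_2$ in $\{H\le h\}$ passes through $s$.
\item[(ii)] The point $m_1$ is a global minimum, and $\hH(m_j,m_1)-H(m_j)<E$ for
all $j\ge3$.
\end{itemize}
\end{assumption}

The path conditions in (i) spell out the word ``unique''. They hold in
particular if $s$ is the only critical point at level $h$; see
Appendix~\ref{s:app}.

After a rigid motion we have $s=0$ and, with $x=(t,z)\in\R\times\R^{n-1}$,
\begin{equation}\label{e:taylor}
 H(x)=h-\tfrac12\lambda t^2+\tfrac12\langle z,Az\rangle+O(|x|^3),
 \qquad\lambda>0,\quad A>0 .
\end{equation}
We set $\kappa_s^2=|\det\nabla^2H(s)|=\lambda\det A$ and
$\kappa_j^2=\det\nabla^2H(m_j)$, with $\kappa_s,\kappa_j>0$. By the Morse lemma,
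$s$ has a small neighborhood $\cN$ in which $\{H\le h\}\setminus\{s\}$ consists
of two path-connected half-cones, and $\{H<h\}$ of their connected interiors. By
\eqref{e:taylor}, $t$ is positive on one half-cone and negative on the other.
The path in (i) shows that $W_1$ and $W_2$ both meet $\cN$. Hence we can orient
the $t$-axis so that
\begin{equation}\label{e:sides}
 \cN\cap\{H<h\}\cap\{(-1)^it>0\}\subset W_i\qquad(i=1,2).
\end{equation}

We use Laplace's method in the following form. Let $G$ be continuous on a closed
set $F\subset\R^d$, with $G(x)\ge c|x|-C$. Then
$\int_Fe^{-G/\eps}dx\le Ce^{-\min G/\eps}$. Suppose also that $G$ has finitely
many minimizers $x_j$, all interior to $F$, and that near them $G$ is $C^3$ with
positive definite Hessian. Then, for a fixed bounded $w$ equal to $1$ near the
$x_j$,
\begin{equation}\label{e:laplace}
 \int_Fw\,e^{-G/\eps}\,dx\approx(2\pi\eps)^{d/2}e^{-\min G/\eps}
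 \sum_j\bigl(\det\nabla^2G(x_j)\bigr)^{-1/2}.
\end{equation}
The relative error is $O(\sqrt\eps)$ because, near $x_j$, replacing $G$ by its
quadratic Taylor polynomial changes $e^{-(G-\min G)/\eps}$ by at most
$C\eps^{-1}|x-x_j|^3e^{-c|x-x_j|^2/\eps}$.

\section{Outline of the proof and main results}\label{s:main}

Assumption~\ref{a:nd} is in force from now on. We compare a test function with a
function that takes one value near $m_2$ and another value everywhere else. The
local estimates say that this comparison costs exponentially less than
$e^{E/\eps}$. The mean-difference estimate bounds the gap between the two
values, and it supplies the leading term.

\subsection{Partition of the state space}

Two pieces are enough because $m_2$ is the only point from which one must climb
by $E$ to reach $m_1$.

\begin{lemma}\label{l:depth}
For every $x\ne m_2$ we have $\hH(x,m_1)<H(x)+E$.
\end{lemma}

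\begin{proof}
Let $U$ be the component of $\{H<H(x)+E\}$ that contains $x$. The minimum of $H$
over $U$ is attained at a local minimum $m_j$, and we take $m_j=x$ if $x$ is a
minimizer. Then $H(m_j)\le H(x)$, strictly if $j=2$. Also
$\hH(m_j,m_1)\le H(m_j)+E$, strictly if $j\ne2$. In both cases
$\hH(m_j,m_1)<H(x)+E$, so $m_1\in U$.
\end{proof}

Fix $r>0$ so small that, for $i=1,2$,
\[
 H(m_i)<H<H(m_i)+E/2\quad\text{on }B_i\setminus\{m_i\},
 \qquad\text{where }B_i=B(m_i,2r).
\]
Define
\[
 \Omega_2=B(m_2,r),\qquad\Omega_1=\R^n\setminus\Omega_2,\qquad
 Z_i=\mu(\Omega_i),\qquad\mu_i=\mu(\,\cdot\mid\Omega_i).
\]
By \eqref{e:laplace},
\begin{equation}\label{e:Z}
 Z_1Z_\mu\approx(2\pi\eps)^{n/2}e^{-H(m_1)/\eps}
 \sum_{\substack{j\ne2\\H(m_j)=H(m_1)}}\frac1{\kappa_j},\qquad
 Z_2Z_\mu\approx\frac{(2\pi\eps)^{n/2}}{\kappa_2}\,e^{-H(m_2)/\eps}.
\end{equation}
In particular $Z_1\ge c$. With $\bar\mu=Z_1\delta_1+Z_2\delta_2$ and
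$F_i=\|f\|_{L^2(\mu_i)}$, the definition of entropy gives
\begin{equation}\label{e:split}
 \Ent_\mu(f^2)=Z_1\Ent_{\mu_1}(f^2)+Z_2\Ent_{\mu_2}(f^2)+\Ent_{\bar\mu}(F^2),
\end{equation}
and all three terms are nonnegative.

\subsection{Local and mean-difference estimates}

For $f\in C_c^\infty(\R^n)$, let $a_i$ be the mean of $f$ over $B_i$ with
respect to \emph{Lebesgue} measure.

\begin{theorem}[Local estimates]\label{t:local}
There are $C,\eta>0$ such that, for $i=1,2$,
\begin{equation}\label{e:locvar}
 \int_{\Omega_i}(f-a_i)^2\,d\mu\le Ce^{(E-\eta)/\eps}D(f).
\end{equation}
Under Assumption~\ref{a:LSI} we also have
\begin{equation}\label{e:locent}
 Z_i\Ent_{\mu_i}(f^2)\le Ce^{(E-\eta)/\eps}D(f).
\end{equation}
\end{theorem}

\begin{theorem}[Mean-difference estimate]\label{t:md}
We have
\[
 (a_1-a_2)^2\lesssim\cR\,D(f),\qquad\text{where}\quad
 \cR=\frac{Z_\mu}{(2\pi\eps)^{n/2}}\,\frac{2\pi\eps\,\kappa_s}{\lambda}\,
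 e^{h/\eps}.
\]
\end{theorem}

The right-hand sides of \eqref{e:locvar} and \eqref{e:locent} are exponentially
smaller than $Z_1Z_2\cR\,D(f)$, since \eqref{e:Z} gives
\begin{equation}\label{e:size}
 Z_1Z_2\cR\approx Z_1\,\frac{2\pi\eps\,\kappa_s}{\lambda\kappa_2}\,e^{E/\eps}
 \ge c\,\eps\,e^{E/\eps}.
\end{equation}

\subsection{Eyring--Kramers formulas}

\begin{theorem}[Eyring--Kramers formulas]\label{t:main}
Under Assumptions~\ref{a:PI} and~\ref{a:nd},
\[
 \frac1\varrho\approx Z_1Z_2\,\cR .
\]
Under Assumptions~\ref{a:LSI} and~\ref{a:nd},
\[
 \frac2\alpha\approx\frac{Z_1Z_2}{\Lambda(Z_1,Z_2)}\,\cR .
\]
\end{theorem}

\begin{proof}[Proof of the upper bounds]
Put $d_i=\bigl(\int_{\Omega_i}(f-a_i)^2d\mu\bigr)^{1/2}$ and
\[
 S=\sqrt{Z_1Z_2}\,|a_1-a_2|+d_1+d_2 .
\]
Theorem~\ref{t:md}, \eqref{e:locvar} and \eqref{e:size} give
$S^2\lesssim Z_1Z_2\cR\,D(f)$.

The function equal to $a_i$ on $\Omega_i$ has variance $Z_1Z_2(a_1-a_2)^2$, and
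its distance from $f$ in $L^2(\mu)$ is at most $d_1+d_2$. Hence
$\var_\mu(f)\le S^2$, which is the PI.

The triangle inequality in $L^2(\mu_i)$ gives
$\bigl|F_i-|a_i|\bigr|\le d_i/\sqrt{Z_i}$, so $\sqrt{Z_1Z_2}\,|F_1-F_2|\le S$.
Inserting \eqref{e:locent} and \eqref{e:two} into \eqref{e:split}, we get
\[
 \Ent_\mu(f^2)\le Ce^{(E-\eta)/\eps}D(f)+\frac{S^2}{\Lambda(Z_1,Z_2)} .
\]
By \eqref{e:size} and $\Lambda(Z_1,Z_2)\le1$, the first term is absorbed in the
relative error. This is the LSI.
\end{proof}

Substituting \eqref{e:Z} and $Z_1+Z_2=1$ makes the formulas explicit.

\begin{corollary}\label{c:cases}
Let $T=2\pi\eps\,\kappa_s\lambda^{-1}e^{E/\eps}$. If $m_1$ is the only global
minimum, then
\[
 \frac1\varrho\approx\frac T{\kappa_2},\qquad
 \frac2\alpha\approx\frac{H(m_2)-H(m_1)}\eps\,\frac T{\kappa_2}.
\]
If the global minima are exactly $m_1$ and $m_2$, then
\[
 \frac1\varrho\approx\frac T{\kappa_1+\kappa_2},\qquad
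 \frac2\alpha\approx\frac T{\Lambda(\kappa_1,\kappa_2)} .
\]
The statements about $\alpha$ require Assumption~\ref{a:LSI}.
\end{corollary}

\begin{remark}[Comparison with \cite{MS}]
Corollaries 2.15 and 2.17 of \cite{MS} are the upper bounds of
Theorem~\ref{t:main}, with relative error $O(\sqrt\eps\,|\log\eps|^{3/2})$ and
with only the term $j=1$ in the sum in \eqref{e:Z}. The two versions of $Z_1$
agree unless some $m_j$ with $j\ge3$ is a global minimum.

In that case the full sum is necessary. Take $n=1$ and three minima
$m_3<m_1<m_2$ of equal height and curvature, with the higher barrier between
$m_1$ and $m_2$. The assumptions of \cite{MS} allow this, and the bound printed
there reads $1/\varrho\le(\frac19+o(1))\cR$. Theorem~\ref{t:main} gives
$1/\varrho\approx\frac29\cR$. The reason is that the pair $(2,3)$ contributes as
much as the pair $(1,2)$ to the last sum in their proof.
\end{remark}

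\subsection{Optimality of the constants}\label{s:opt}

The lower bound on $1/\varrho$ is known from \cite{BGK}. For $1/\alpha$, a
computation in dimension one is given in \cite[Section 2.4]{MS}. A single test
function gives both bounds in every dimension.

\begin{lemma}[Test function]\label{l:test}
There is a smooth function $\psi:\R^n\to[0,1]$, constant outside a compact set,
such that
\[
 D(\psi)\approx\frac1\cR,\qquad
 \theta:=\|\psi-\one_{\Omega_2}\|_{L^1(\mu)}\le Ce^{-\eta/\eps}Z_1Z_2 .
\]
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}]
Since $\|\psi-\one_{\Omega_2}\|_{L^2(\mu)}^2\le\theta$, we have
$\sqrt{\var_\mu(\psi)}\ge\sqrt{Z_1Z_2}-\sqrt\theta$. This gives the lower bound
on $1/\varrho$. If $Z_1=Z_2$, the bound on $2/\alpha$ follows from
$\alpha\le\varrho$ and $\Lambda(\frac12,\frac12)=\frac12$.

Otherwise let $\delta=Z_1-Z_2$ and $\Lambda=\Lambda(Z_1,Z_2)$, and set
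\[
 f=Z_2+\delta\psi,\qquad f_0=Z_2+\delta\one_{\Omega_2},\qquad
 \varphi=\log\frac{f_0^2}{Z_1Z_2}.
\]
Then $\varphi=\delta/\Lambda$ on $\Omega_2$ and $\varphi=-\delta/\Lambda$ on
$\Omega_1$. Hence $\int e^\varphi d\mu=1$ and
$\int f_0^2\varphi\,d\mu=Z_1Z_2\delta^2/\Lambda$. As $f$ and $f_0$ take values
in $[0,1]$, we have $\|f^2-f_0^2\|_{L^1(\mu)}\le2|\delta|\theta$. By Jensen's
inequality,
\[
 \Ent_\mu(f^2)\ge\int f^2\varphi\,d\mu
 \ge\frac{\delta^2}\Lambda\,(Z_1Z_2-2\theta).
\]
It remains to divide by $D(f)=\delta^2D(\psi)$.
\end{proof}

\section{Local estimates}\label{s:local}

Theorem~\ref{t:local} rests on two lemmas. The first deals with compact sets.
The second deals with infinity and with the entropy.

\subsection{The Poincar\'e inequality below a fixed level}

\begin{lemma}\label{l:chain}
Let $i\in\{1,2\}$, let $b\ge H(m_i)+E/2$, and let $K\subset U_i(b)$ be compact.
Then
\[
 \int_K(f-a_i)^2\,dx\le C_{K,b}\,Z_\mu e^{b/\eps}D(f).
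\]
\end{lemma}

\begin{proof}
The set $U=U_i(b)$ is open and connected, and it contains $B_i$. Let
$I=\int_U|\nabla f|^2dx$, and write $f_B$ for the Lebesgue mean over an open
ball $B\subset U$. The usual Poincar\'e inequality gives
$\int_B(f-f_B)^2dx\le C_BI$. If two such balls $B,B'$ intersect, integration
over $B\cap B'$ gives $(f_B-f_{B'})^2\le C_{B,B'}I$. Every ball in $U$ is linked
to $B_i$ by a finite chain of intersecting balls in $U$, and finitely many balls
cover $K$. Therefore $\int_K(f-a_i)^2dx\le CI$, with a constant that depends
only on these balls. Finally $I\le Z_\mu e^{b/\eps}D(f)$, because $H<b$ on $U$.
\end{proof}

\subsection{The ground state transformation}

\begin{lemma}\label{l:gs}
There is $R>0$ such that, for small $\eps$ and all $g\in H^1(\mu)$,
\begin{equation}\label{e:tail}
 \int g^2\,d\mu\le2\int_{B(0,R)}g^2\,d\mu+D(g).
\end{equation}
Under Assumption~\ref{a:LSI} we also have
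\begin{equation}\label{e:def}
 \Ent_\mu(g^2)\le D(g)+\frac C\eps\int g^2\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $g\in C_c^\infty(\R^n)$ and $\int g^2d\mu=1$. Put
$u=Z_\mu^{-1/2}e^{-H/2\eps}g$. Integration by parts gives
\[
 D(g)=\int|\nabla u|^2\,dx
 +\int\Bigl(\frac{|\nabla H|^2}{4\eps^2}-\frac{\Delta H}{2\eps}\Bigr)g^2\,d\mu .
\]
By Assumption~\ref{a:PI}, $\Delta H\le|\nabla H|^2+C$ on $\R^n$. So for
$\eps\le1/4$,
\begin{equation}\label{e:energy}
 \int|\nabla u|^2\,dx+\frac1{8\eps^2}\int|\nabla H|^2g^2\,d\mu
 \le D(g)+\frac C\eps .
\end{equation}
Choose $R$ with $|\nabla H|\ge c$ outside $B(0,R)$. Then
\[
 \int_{|x|\ge R}g^2\,d\mu\le C\eps^2D(g)+C\eps\le\tfrac12D(g)+\tfrac12,
\]
which is \eqref{e:tail}.

Next, $\log g^2=\log u^2+H/\eps+\log Z_\mu$, and $Z_\mu\le C$. By
\eqref{e:gross} and Lemma~\ref{l:growth},
\[
 \Ent_\mu(g^2)\le\int|\nabla u|^2\,dx
 +\frac C\eps\int\bigl(1+|\nabla H|^2\bigr)g^2\,d\mu .
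\]
For small $\eps$ we have $C/\eps\le1/(8\eps^2)$, and \eqref{e:energy} yields
\eqref{e:def}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}

Fix smooth functions $\chi_1,\chi_2:\R^n\to[0,1]$ with $\chi_i=1$ on $\Omega_i$,
$m_2\notin\supp\chi_1$ and $\supp\chi_2\subset B_2$. Enlarge $R$ so that
$B_2\subset B(0,R)$, and let $K_i=\supp\chi_i\cap\overline{B(0,R)}$. We first
show that
\begin{equation}\label{e:compact}
 \int_{K_i}(f-a_i)^2\,d\mu\le Ce^{(E-\eta)/\eps}D(f).
\end{equation}

For $i=2$, use Lemma~\ref{l:chain} with $b=H(m_2)+E/2$, and note that
$H\ge H(m_2)$ on $K_2$. This gives \eqref{e:compact} with $\eta=E/2$.

For $i=1$, let $x\in K_1$. Since $x\ne m_2$, Lemma~\ref{l:depth} allows us to
choose $b$ with
\[
 \max\{\hH(x,m_1),\,H(x)+E/2\}<b<H(x)+E .
\]
Then $b>H(m_1)+E/2$, because $m_1$ is a global minimum. Take a closed ball
$K\subset U_1(b)$ centered at $x$, so small that $b-\min_KH<E$. By
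Lemma~\ref{l:chain},
\[
 \int_K(f-a_1)^2\,d\mu\le Ce^{(b-\min_KH)/\eps}D(f).
\]
Finitely many such balls cover $K_1$, and \eqref{e:compact} follows.

Now let $g_i=\chi_i(f-a_i)$. Since $\nabla\chi_i$ vanishes outside $K_i$, we
have $|\nabla g_i|^2\le2|\nabla f|^2+C\one_{K_i}(f-a_i)^2$. Thus
\eqref{e:compact} and \eqref{e:tail} give, with $\eta<E$,
\begin{equation}\label{e:H1}
 D(g_i)+\int g_i^2\,d\mu\le Ce^{(E-\eta)/\eps}D(f).
\end{equation}
As $g_i=f-a_i$ on $\Omega_i$, this proves \eqref{e:locvar}. For the entropy,
apply in turn \eqref{e:rothaus}, the splitting \eqref{e:split} for $g_i$, and
\eqref{e:def}:
\begin{align*}
 Z_i\Ent_{\mu_i}(f^2)
 &\le Z_i\Ent_{\mu_i}(g_i^2)+2\int g_i^2\,d\mu\\
 &\le\Ent_\mu(g_i^2)+2\int g_i^2\,d\mu
 \le D(g_i)+\frac C\eps\int g_i^2\,d\mu .
\end{align*}
By \eqref{e:H1}, this proves \eqref{e:locent} with a smaller $\eta$. \qed

\section{Mean-difference estimate}\label{s:md}

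We prove Theorem~\ref{t:md}. By \eqref{e:taylor}, the function
$G(t,z)=\langle z,Az\rangle-H(t,z)$ has a strict local minimum $-h$ at $s$. Its
Hessian there is $\operatorname{diag}(\lambda,A)$, with determinant
$\kappa_s^2$. Consider a box and its two ends,
\[
 Q=\{|t|\le2\ell,\ |z|\le\ell'\},\qquad Q_i=Q\cap\{(-1)^it\ge\ell\}.
\]
By \eqref{e:taylor} and \eqref{e:sides}, we can fix first $\ell$ and then
$\ell'$ so small that $s$ is the only minimizer of $G$ on $Q$ and
$Q_i\subset W_i$. Let $p(z)=N^{-1}e^{-\langle z,Az\rangle/2\eps}$ be normalized
to a probability density on $\{|z|\le\ell'\}$, so that
\[
 N^2\approx\frac{(2\pi\eps)^{n-1}}{\det A}
 =\frac{(2\pi\eps)^{n-1}\lambda}{\kappa_s^2}.
\]
If $n=1$, there is no variable $z$, and $p=N=\det A=1$. Define the averages
\[
 a_i'=\frac1\ell\int_{Q_i}f(t,z)\,p(z)\,dt\,dz .
\]

\subsection{Across the saddle}

For $\ell\le t\le2\ell$ we have
$|f(t,z)-f(-t,z)|\le\int_{-2\ell}^{2\ell}|\nabla f(t',z)|\,dt'$. Averaging over
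$t$ and $z$ and applying the Cauchy--Schwarz inequality gives
\[
 (a_1'-a_2')^2\le\Bigl(\int_Q|\nabla f|\,p\,dx\Bigr)^2
 \le D(f)\,Z_\mu\int_Qp^2e^{H/\eps}\,dx .
\]
By \eqref{e:laplace},
\[
 Z_\mu\int_Qp^2e^{H/\eps}\,dx=\frac{Z_\mu}{N^2}\int_Qe^{-G/\eps}\,dx
 \approx\frac{Z_\mu\,\kappa_s^2}{(2\pi\eps)^{n-1}\lambda}\,
 \frac{(2\pi\eps)^{n/2}}{\kappa_s}\,e^{h/\eps}=\cR .
\]

\subsection{From the saddle to the minima}

The open sets $U_i(b)$ increase to $W_i$ as $b\uparrow h$. So the compact set
$Q_i$ lies in $U_i(b)$ for some $b$ with $H(m_i)+E/2\le b<h$. By Jensen's
inequality and Lemma~\ref{l:chain},
\[
 (a_i'-a_i)^2\le\frac1{\ell N}\int_{Q_i}(f-a_i)^2\,dx
 \le\frac CN\,Z_\mu e^{b/\eps}D(f)\le Ce^{-\eta/\eps}\,\cR\,D(f).
\]
Theorem~\ref{t:md} follows from
$|a_1-a_2|\le|a_1-a_1'|+|a_1'-a_2'|+|a_2'-a_2|$. This completes the proof of the
upper bounds in Theorem~\ref{t:main}. \qed

\section{Construction of the test function}\label{s:test}

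We prove Lemma~\ref{l:test}. The first step extends the coordinate $t$ to a
function $\tau$ on $\R^n$ that separates the two wells.

The set $X=\{H\le h\}\setminus\{s\}$ is locally path connected, by the implicit
function theorem and the Morse lemma. Let $X_2$ be the path component of $m_2$
in $X$, and let $X_1=X\setminus X_2$. Both are closed in $X$.
Assumption~\ref{a:nd}(i) gives $W_i\subset X_i$, and then \eqref{e:sides} gives
$(-1)^it>0$ on $X_i\cap\cN$.

By \eqref{e:taylor}, there is a ball $V=B(s,2\ell)\subset\cN$ such that
\[
 H>H(m_2)+E/2\ \text{ on }V,\qquad
 H+\lambda t^2>h\ \text{ on }V\setminus\{s\}.
\]
Fix $k\ge2\ell$ with $\lambda k^2>2h$. The sets $X_i\setminus B(s,\ell)$ are
compact and disjoint, so some $\sigma\in C_c^\infty(\R^n)$ equals $(-1)^ik$ on
them. Take $\beta\in C_c^\infty(V)$ with $0\le\beta\le1$ and $\beta=1$ on
$B(s,\ell)$, and put $\tau=\beta t+(1-\beta)\sigma$. Then
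\[
 \tau=t\ \text{ near }s,\qquad|\tau|\ge|t|\ \text{ on }X\cap V,\qquad
 \tau=(-1)^ik\ \text{ on }X_i\setminus V .
\]
Since $H\ge0$, it follows that $H+\lambda\tau^2>h$ everywhere except at $s$. At
$s$ this function equals $h$ and has Hessian $\operatorname{diag}(\lambda,A)$.

Let $\Phi$ be the standard normal distribution function, and set
$\psi=\Phi\bigl(\sqrt{\lambda/\eps}\,\tau\bigr)$. By \eqref{e:laplace},
\[
 D(\psi)=\frac\lambda{2\pi\eps Z_\mu}\int|\nabla\tau|^2
 e^{-(H+\lambda\tau^2)/\eps}\,dx
 \approx\frac\lambda{2\pi\eps Z_\mu}\,\frac{(2\pi\eps)^{n/2}}{\kappa_s}\,
 e^{-h/\eps}=\frac1\cR .
\]

To bound $\theta$ we use $\Phi(-y)\le e^{-y^2/2}$ for $y\ge0$. On
$\Omega_2\subset W_2\setminus V$ we have $\tau=k$, so
$1-\psi\le e^{-\lambda k^2/2\eps}$. On $\Omega_1$ we have
$\psi e^{-H/\eps}\le e^{-G/\eps}$, where now
$G=H+\frac12\lambda\min(\tau,0)^2$. If $x\in\Omega_1$ and $H(x)\le H(m_2)$, then
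Lemma~\ref{l:depth} gives $x\in W_1\setminus V$, so $\tau(x)=-k$ and $G(x)>h$.
Thus $G>H(m_2)$ on all of the closed set $\Omega_1$, and
\[
 \int_{\Omega_1}\psi\,d\mu\le CZ_\mu^{-1}e^{-(H(m_2)+\eta)/\eps}.
\]
By \eqref{e:Z} and $Z_1\ge c$, these two bounds give
$\theta\le Ce^{-\eta/\eps}Z_1Z_2$ with a smaller $\eta$. \qed

\appendix
\section{A single critical point at the saddle height}\label{s:app}

Suppose that $s$ has index one and is the only critical point in $\{H=h\}$. We
check the path conditions of Assumption~\ref{a:nd}(i).

The compact connected sets $\overline{U_1(b)}$, $b>h$, contain $m_1$ and $m_2$.
Their decreasing intersection is connected, so $m_1$ and $m_2$ lie in one
component of $\{H\le h\}$. The set $\{H<h\}$ has finitely many components, since
each contains a local minimum, and their closures cover $\{H\le h\}$. Near a
regular point of $\{H=h\}$ the set $\{H<h\}$ is connected, so two of these
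closures can meet only at $s$.

If $\overline{W_i}$ did not contain $s$, it would be open and closed in
$\{H\le h\}$ and would separate $m_1$ from $m_2$. Hence each $W_i$ contains the
interior of one half-cone at $s$, and the $t$-axis joins them within
$\{H<h\}\cup\{s\}$. Finally, $\overline{W_2}\setminus\{s\}$ is open and closed
in $\{H\le h\}\setminus\{s\}$. So every path from $m_1$ to $m_2$ in $\{H\le h\}$
passes through $s$.

\end{document}
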